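\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\card}{\mbox{\rm card}}
\newcommand{\les}{\lesssim}
\newcommand{\eproof}{\hspace{.1in}\rule{.1in}{.1in}\par\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}

\begin{document}

\begin{center}
{\LARGE On a symmetry argument for averages\\[4pt] over curved hypersurfaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

This note gives a short proof of the main theorem of Schlag~\cite{Sch} (Theorem~1 there), which concerns averages over hypersurfaces in $\R^d$ with nonvanishing rotational curvature. The model case is
\begin{equation}
\label{eq:circle}
\|\sigma\ast f\|_{L^3(\R^2)}\les \|f\|_{L^{\frac32}(\R^2)},
\end{equation}
with $\sigma$ denoting arclength on the unit circle. For smooth families the corresponding $L^{\frac{d+1}{d}}\to L^{d+1}$ bound is a classical result of Fourier analysis, see \cite{Lit}, \cite{PS}, \cite{St}. Schlag obtained its restricted weak-type form with only two derivatives of the defining function, under a finite multiplicity condition. In Section~\ref{sec:main} we prove the strong-type bound under the same hypotheses. The proof consists of two changes of variables and the following observation: {\em among any $d+1$ vectors in $\R^d$, one lies in the symmetric parallelepiped spanned by the others}.

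The closest earlier arguments are those of Oberlin \cite{O1}, \cite{O2} for convolutions, of Schlag, and of Gressman \cite{G2}, \cite{G3}; see also Christ~\cite{C3} for the paraboloid. We follow the scheme of \cite{Sch}, \cite{G2}, \cite{G3}, which is to bound the integral of a determinant from both sides. The upper bound is an application of the area formula, and we take it over unchanged. Most of the work in those papers goes into the lower bound. In \cite{Sch} it involves a discretization, a rearrangement inequality of Brascamp--Lieb--Luttinger type, Drury's formula, and a stability analysis of simplices. Gressman obtains it either by induction on the dimension and bootstrapping~\cite{G1}, or by reducing it to a bound for a supremum through repeated use of a Chebyshev inequality for spaces of polynomials~\cite{G3}. A further argument leads from sets to functions, see Lemma~1 in~\cite{G2}. Here all of these steps are replaced by the few lines that prove Lemma~\ref{lem:sym}.

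The ingredients have their own history. For Lebesgue measure on a set, Lemma~\ref{lem:sym} is Busemann's random simplex inequality~\cite{Bu} with a non-sharp constant, and encoding a function by a star-shaped set is standard in that subject. Measures on the cone of normals, as in Lemma~\ref{lem:cone}, appear in~\cite{G2}. The observation above is the one behind Auerbach's lemma, and a form of it is used in Lemma~1 of~\cite{G3}. Exchanging the roles of independent points is familiar from Efron's work on random convex hulls~\cite{Ef}. What we have not seen elsewhere is the use of the last two ideas to bound the determinant integral directly.

Section~\ref{sec:nomult} is a complement and is not needed for Schlag's theorem. It shows by a different argument that the multiplicity condition can be dropped. At this level of regularity we know of no earlier proof of that fact.

\section{Rotational curvature and parallelepipeds}
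\label{sec:main}

The idea is best seen in the case of~\eqref{eq:circle}. Given $f\ge0$ and $x\in\R^2$, the star-shaped set
\[ \Sigma=\{te^{is}\:|\: 0<t<f(x+e^{is})^{\frac12}\} \]
has area $\frac12(\sigma\ast f)(x)$. Of any three points $v_0,v_1,v_2\in\Sigma$, one is a combination of the other two with coefficients in $[-1,1]$. At the cost of a factor of three we may take it to be $v_0$, which is then confined to a parallelogram of area $4|\det(v_1,v_2)|$. Hence
\[ |\Sigma|^3\le 12\int_{\Sigma^2}|\det(v_1,v_2)|\,dv_1dv_2
=\frac43\iint f(x+e^{is})^{\frac32}f(x+e^{is'})^{\frac32}|\sin(s-s')|\,ds\,ds'. \]
The map $(x,s,s')\mapsto(x+e^{is},x+e^{is'})$ has Jacobian $|\sin(s-s')|$ and is at most two-to-one where $e^{is}\ne e^{is'}$. Integration in $x$ therefore gives~\eqref{eq:circle}.

The general setting is as follows.

\begin{defi}
\label{def:curv}
Let $\Omega\subset\R^d$ be open, and let $\Phi\in C^1(\Omega\times\Omega)$ have continuous mixed derivatives $\partial^2_{xy}\Phi$. The hypersurfaces $S_x=\{y\in\Omega\:|\:\Phi(x,y)=0\}$ have {\em nonvanishing rotational curvature} if
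\begin{equation}
\label{eq:curv}
M_\Phi:=\left[\begin{array}{cc}\Phi&\partial_y\Phi\\ \partial_x\Phi&\partial^2_{xy}\Phi\end{array}\right]
\text{\ \ is invertible at every zero of\ }\Phi.
\end{equation}
They have {\em multiplicity at most $K$} if for all $y_1,\ldots,y_d\in\Omega$
\begin{equation}
\label{eq:mult}
\card\{x\in\Omega\:|\:\Phi(x,y_j)=r_j,\ 1\le j\le d\}\le K\text{\ \ for a.e.\ }r\in\R^d.
\end{equation}
\end{defi}

\noindent By \eqref{eq:curv}, neither $\partial_x\Phi$ nor $\partial_y\Phi$ vanishes at a zero of $\Phi$. As in \cite{Sch}, all estimates take place on a compact set $Q\subset\Omega$, which is normalized there to be $[0,1]^d$. With $\sigma_x$ the surface measure on $S_x$, put
\[ Af(x)=\int_{S_x\cap Q}f\,d\sigma_x,\qquad p=\frac{d+1}{d}. \]

\begin{theorem}
\label{thm:main}
Let $d\ge2$ and assume \eqref{eq:curv} and \eqref{eq:mult}. Then
\[ \|Af\|_{L^{d+1}(Q)}\le C\,K^{\frac1{d+1}}\|f\|_{L^p(Q)}, \]
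where $C$ depends only on $\Phi$, $Q$ and $d$. In particular, $A$ maps $L^{p,1}(Q)$ to $L^{d+1,\infty}(Q)$, which is Theorem~1 of~\cite{Sch}.
\end{theorem}

\noindent We work with the thickened averages
\[ A^\delta f(x)=\int_Q k_\delta(\Phi(x,y))f(y)\,dy,\qquad k_\delta=\frac1{2\delta}\chi_{(-\delta,\delta)}. \]
Two lemmas are needed. The first takes the place of polar coordinates, and it is where curvature enters.

\begin{lemma}
\label{lem:cone}
There are $B,\delta_0>0$ such that for all $x\in Q$, $0<\delta<\delta_0$ and all Borel sets $P\subset\R^d$,
\begin{equation}
\label{eq:cone}
\int_Q\int_0^\infty \chi_P\bigl(t\,\partial_x\Phi(x,y)\bigr)\,k_\delta(\Phi(x,y))\,t^{d-1}\,dt\,dy\le B|P|.
\end{equation}
\end{lemma}
\noindent\underline{Proof:} Consider the $C^1$ maps $G_x(t,y)=(\Phi(x,y),\,t\,\partial_x\Phi(x,y))$, for which
\[ DG_x(t,y)=\left[\begin{array}{cc}0&\partial_y\Phi\\ \partial_x\Phi&t\,\partial^2_{xy}\Phi\end{array}\right],\qquad
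\det DG_x(t,y)=t^{d-1}\det DG_x(1,y). \]
If $\Phi(x_0,y_0)=0$, then $L=DG_{x_0}(1,y_0)$ is invertible by~\eqref{eq:curv}. Choose an open interval $I\ni1$ and open balls $U\ni x_0$, $V\ni y_0$ so that $\|L^{-1}DG_x-{\rm Id}\|\le\frac12$ on $I\times V$ for $x\in U$. For these $x$, the map $G_x$ is injective on $I\times V$, and $|\det DG_x|\gtrsim t^{d-1}$ on $(0,\infty)\times V$. Shrink $U,V$ until the ratio of any two values of $|\partial_x\Phi|$ on $U\times V$ lies in $I$. Then $G_x$ is injective on all of $(0,\infty)\times V$, since $G_x(t,y)=G_x(t',y')$ forces $t/t'\in I$ and $G_x(t/t',y)=G_x(1,y')$.

Changing variables to $(r,v)=G_x(t,y)$, we see that for $x\in U$ the points $y\in V$ contribute $\les\iint k_\delta(r)\chi_P(v)\,dr\,dv=|P|$ to~\eqref{eq:cone}. Finitely many sets $U\times V$ cover $Q^2\cap\{\Phi=0\}$, and by compactness they also cover $Q^2\cap\{|\Phi|<\delta_0\}$ for some $\delta_0>0$.
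\eproof

\noindent The second lemma is the symmetry argument.

\begin{lemma}
\label{lem:sym}
If $\mu$ is a finite measure on $\R^d$ with $\mu(P)\le B|P|$ for all Borel sets $P$, then
\[ \mu(\R^d)^{d+1}\le (d+1)2^dB\int|\det(v_1,\ldots,v_d)|\,d\mu(v_1)\ldots d\mu(v_d). \]
\end{lemma}
\noindent\underline{Proof:} Any $v_0,\ldots,v_d\in\R^d$ satisfy a nontrivial linear relation. Dividing it by a coefficient of largest modulus shows that, for some $i$,
\[ v_i\in P_i:=\sum_{j\ne i}[-1,1]\,v_j. \]
Thus the $d+1$ closed sets $\{v_i\in P_i\}$ cover $(\R^d)^{d+1}$. By symmetry they all have the same product measure, namely $\int\mu(P_0)\,d\mu(v_1)\ldots d\mu(v_d)$. Finally, $\mu(P_0)\le B|P_0|=2^dB\,|\det(v_1,\ldots,v_d)|$.
\eproof

\noindent\underline{Proof of Theorem~\ref{thm:main}:} Let $f\ge0$ be continuous, $x\in Q$ and $\delta<\delta_0$. Take the measure $k_\delta(\Phi(x,y))\,t^{d-1}\,dt\,dy$ on the set
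\[ \{(t,y)\:|\:y\in Q,\ 0<t<f(y)^{\frac1d}\}, \]
and let $\mu$ be its image under $(t,y)\mapsto t\,\partial_x\Phi(x,y)$. Then $\mu(\R^d)=\frac1dA^\delta f(x)$, and $\mu(P)\le B|P|$ by Lemma~\ref{lem:cone}. For $Y=(y_1,\ldots,y_d)$ write $V_Y(x)=(\Phi(x,y_j))_{j=1}^d$, so that $DV_Y(x)$ has rows $\partial_x\Phi(x,y_j)$. Since $\int_0^{f^{1/d}}t^d\,dt=f^p/(d+1)$, Lemma~\ref{lem:sym} gives
\[ (A^\delta f(x))^{d+1}\les\int_{Q^d}|\det DV_Y(x)|\prod_{j=1}^d k_\delta(\Phi(x,y_j))f(y_j)^p\,dY. \]
By the area formula (\cite{Fed}, 3.2.3 and 3.2.5) and \eqref{eq:mult},
\[ \int_Q|\det DV_Y(x)|\prod_{j=1}^dk_\delta(\Phi(x,y_j))\,dx
=\int_{\R^d}\card\bigl(Q\cap V_Y^{-1}(r)\bigr)\prod_{j=1}^dk_\delta(r_j)\,dr\le K. \]
Therefore
\begin{equation}
\label{eq:thick}
\int_Q(A^\delta f)^{d+1}\,dx\les K\Bigl(\int_Q f^p\Bigr)^d.
\end{equation}

It remains to let $\delta\to0$. Apply \eqref{eq:thick} on a compact set $Q'\subset\Omega$ whose interior $O$ contains $Q$. If $0\le f\in C_c(O)$, the implicit function theorem shows that
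\[ A^\delta f(x)\to\int_{S_x}\frac{f\,d\sigma_x}{|\partial_y\Phi|}\gtrsim\int_{S_x}f\,d\sigma_x, \]
and Fatou's lemma gives the theorem for such $f$. Monotone convergence extends it to lower semicontinuous $f\ge0$ on $O$. For arbitrary $f\in L^p(Q)$, the function $|f|$ has majorants of this kind with norms tending to $\|f\|_p$.
\eproof

\noindent\underline{Remark:} The argument also applies if $\Phi$ is given only on $Q^2$, with $Q=[0,1]^d$ and the hypotheses holding up to the boundary. Extend $\Phi$ across each face by the reflection $\phi(-s)=3\phi(s)-2\phi(2s)$. This preserves the regularity, and \eqref{eq:curv} persists near $Q^2$. The proof of \eqref{eq:thick} uses \eqref{eq:mult} only within $Q$, so the theorem holds for $f$ vanishing on $\partial Q$. Moreover, $\partial_x\Phi\ne0$ on the zero set gives $\|A^\delta f\|_1\les\|f\|_1$ near $Q$. The same limiting argument yields $\|Af\|_1\les\|f\|_1$, so the null set $\partial Q$ contributes nothing.

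\section{Removing the multiplicity condition}
\label{sec:nomult}

\begin{theorem}
\label{thm:nomult}
If $d\ge2$ and \eqref{eq:curv} holds, then $\|Af\|_{L^{d+1}(Q)}\le C\|f\|_{L^p(Q)}$, where $C$ depends only on $\Phi$, $Q$ and $d$.
\end{theorem}

\noindent The proof is by induction on $d$. The hypersurfaces through a point $z$ cut a nearby hyperplane in a family which, after magnification, again has nonvanishing rotational curvature. To keep track of uniformity we allow parameters. A family $\Phi_a(x,y)$, defined for $(x,y,a)$ in an open subset of $\R^d\times\R^d\times\R^m$, is called {\em admissible} if $M_{\Phi_a}(x,y)$ is jointly continuous and \eqref{eq:curv} holds. Let $(H_d)$ be the statement that for every admissible family and every compact product set $U\times V\times W$ in its domain,
\[ \Bigl\|\int_Vk_\delta(\Phi_a(\cdot,y))f(y)\,dy\Bigr\|_{L^{d+1}(U)}\les\|f\|_{L^{\frac{d+1}d}(V)}
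\text{\ \ uniformly in\ }a\in W,\ \delta>0. \]
For a unit vector $\omega$ and $R\ge1$ we write
\[ \Gamma=\{v\in\R^d\:|\:|v|\le R|v\cdot\omega|\},\qquad \Pi_t=\{y\in\R^d\:|\:y\cdot\omega=t\}. \]

\begin{lemma}
\label{lem:slice}
Let $d\ge2$ and assume $(H_{d-1})$. Fix $\omega$, $R$, and a zero $(x_0,y_0,a_0)$ of an admissible family in dimension $d$. This zero has a neighborhood $U\times V\times W$ such that
\[ \int_Uk_\delta(\Phi_a(x,z))\Bigl(\int_{z+\Gamma}k_\delta(\Phi_a(x,y))h(y)\,dy\Bigr)^d dx
\les\Bigl(\int_\R\frac{\|h\|_{L^{d/(d-1)}(\Pi_t)}}{|t-z\cdot\omega|^{1/d}}\,dt\Bigr)^d \]
for all $z\in V$, $a\in W$, $\delta>0$ and all Borel functions $h\ge0$ vanishing outside $V$.
\end{lemma}
\noindent\underline{Proof:} Rotate $x$ and $y$ separately so that $\omega$ is the last coordinate vector and $\partial_{x_d}\Phi_{a_0}(x_0,y_0)\ne0$. Locally, the equation $\Phi_a(x,z)=c$ has the solution $x=X(\xi)$, where $\xi=(x_1,\ldots,x_{d-1})$. Both $X$ and $\partial_\xi X$ are continuous in $(\xi,c,z,a)$, and $dx\sim d\xi\,dc$. Write the points of $z+\Gamma$ as $y=z+r\bar u$, where $\bar u=(u,1)$ and $|u|\le R$. With the parameter $b=(c,z,a,r)$, define
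\[ \Psi_b(\xi,u)=\int_0^1\partial_y\Phi_a(X(\xi),z+sr\bar u)\cdot\bar u\,ds,
\text{\ \ so that\ \ }r\Psi_b=\Phi_a(X(\xi),y)-c. \]
One has $\partial_{u_j}\Psi_b=\partial_{y_j}\Phi_a(X(\xi),y)$, by the second formula if $r\ne0$ and by the first if $r=0$. Both this expression and the integral can be differentiated in $\xi$ using only $\partial^2_{xy}\Phi_a$. Hence $M_{\Psi_b}$ is jointly continuous.

At $b_0=(0,y_0,a_0,0)$ we have $\Psi_{b_0}=N(\xi)\cdot\bar u$ with $N=\partial_y\Phi_{a_0}(X(\xi),y_0)$. Column operations give
\[ \det M_{\Psi_{b_0}}=\pm\det(N,\partial_{\xi_1}N,\ldots,\partial_{\xi_{d-1}}N). \]
This does not vanish. Indeed, right multiplication by the invertible matrix $M_{\Phi_{a_0}}(X(\xi),y_0)$ takes the independent rows $(1,0)$, $(0,\partial_{\xi_i}X)$ to $(0,N)$, $(0,\partial_{\xi_i}N)$. By continuity, $\Psi_b$ is admissible for $|u|<R+1$ and $(\xi,b)$ near the base point. If $U,V,W$ are small, $(H_{d-1})$ therefore applies uniformly to all the $\Psi_b$ that occur below.

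Fix $|c|<\delta$. Then $k_\delta(\Phi_a(X(\xi),y))\le2|r|^{-1}k_{2\delta/|r|}(\Psi_b(\xi,u))$ for $r\neq0$, and $dy=|r|^{d-1}du\,dr$. By Minkowski's inequality and $(H_{d-1})$, the $L^d(d\xi)$ norm of the integral over $z+\Gamma$ is
\[ \les\int|r|^{d-2}\|h(z+r\bar u)\|_{L^{d/(d-1)}(du)}\,dr
=\int|r|^{-\frac1d}\|h\|_{L^{d/(d-1)}(\Pi_{z\cdot\omega+r})}\,dr, \]
because $d-2-(d-1)^2/d=-1/d$. Take the $d$-th power and integrate against $k_\delta(c)\,dc$.
\eproof

\noindent We now single out one of $d+1$ points and use symmetry once more. This step is a weighted variant of Christ's multilinear trick~\cite{C2}, which Oberlin applied to circles in~\cite{O1}. It uses the Hardy--Littlewood--Sobolev inequality on the line (\cite{LL}, Theorem~4.3) in the form
\begin{equation}
\label{eq:hls}
\bigl\||\cdot|^{-\frac1d}\ast\phi\bigr\|_{L^{2d}(\R)}\les\|\phi\|_{L^{\frac{2d}{2d-1}}(\R)},\qquad d\ge2.
\end{equation}

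\medskip\noindent\underline{Proof of Theorem~\ref{thm:nomult}:} By the limiting argument of Section~\ref{sec:main} it suffices to prove $(H_d)$. By compactness and positivity we may take $U\times V\times W$ to be a small neighborhood of one point. Since $k_\delta(s)\le|s|^{-1}$, only zeros of the family matter. If $d=1$, then $\partial_x\Phi_a$ and $\partial_y\Phi_a$ are bounded away from zero there. The kernel thus has bounded integrals in each variable, and Schur's test gives $(H_1)$.

Let $d\ge2$ and assume $(H_{d-1})$. Any $\binom{d+1}2$ unit vectors lie in the interior of some cone $\Gamma$, since $\omega$ can be chosen orthogonal to none of them. By compactness there are finitely many cones for which the sets
\[ D_\Gamma=\{(y_0,\ldots,y_d)\:|\:y_i-y_j\in\Gamma\text{\ for all\ }i,j\} \]
cover $(\R^d)^{d+1}$. Choose $U,V,W$ so that Lemma~\ref{lem:slice} holds for each of them. Let $f\ge0$ be a bounded Borel function, vanishing outside $V$, with $\int f^p=1$. Expanding the $(d+1)$-st power, we see that it is enough to bound
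\[ \Lambda=\int_U\int_{D_\Gamma}\prod_{j=0}^dk_\delta(\Phi_a(x,y_j))f(y_j)\,dy_0\ldots dy_d\,dx \]
for each cone. Put $\rho(t)=\int_{\Pi_t}f^p$, so that $\int\rho=1$, and define
\[ g(y)=f(y)^p\rho(y\cdot\omega)^{-\frac12},\qquad h(y)=f(y)^{p\frac{d-1}d}\rho(y\cdot\omega)^{\frac1{2d}}, \]
with $g=0$ where $\rho(y\cdot\omega)=0$. Then $gh^d=f^{d+1}$ a.e., and the arithmetic-geometric mean inequality gives
\[ \prod_{j=0}^df(y_j)\le\frac1{d+1}\sum_{i=0}^dg(y_i)\prod_{j\ne i}h(y_j). \]
As $D_\Gamma$ is symmetric, all $d+1$ terms contribute equally to $\Lambda$. Note that $\int_{\Pi_t}g=\rho(t)^{\frac12}$ and $\|h\|_{L^{d/(d-1)}(\Pi_t)}=\rho(t)^{1-\frac1{2d}}$. Lemma~\ref{lem:slice}, Cauchy--Schwarz and \eqref{eq:hls} now yield
\[ \Lambda\les\int_\R\rho^{\frac12}\bigl(|\cdot|^{-\frac1d}\ast\rho^{1-\frac1{2d}}\bigr)^d
\le\bigl\||\cdot|^{-\frac1d}\ast\rho^{1-\frac1{2d}}\bigr\|_{L^{2d}(\R)}^d\les1, \]
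which proves $(H_d)$.
\eproof

\end{document}
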